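# Rigid complete subalgebras of Cohen algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koppelberg and Shelah proved that for every cardinal $\kappa\ge\aleph_2$ the Cohen algebra $\mathbb C_\kappa$ has a complete subalgebra of density $\kappa$ that is not Cohen. We prove in ZFC that for every such $\kappa$, regular or singular, $\mathbb C_\kappa$ has $2^\kappa$ pairwise non-isomorphic *rigid* complete subalgebras of uniform density $\kappa$. It also has $2^\kappa$ pairwise non-isomorphic homogeneous ones. Both the number $2^\kappa$ and the bound $\aleph_2$ are optimal. As a consequence, the extension of $L$ by $\aleph_2$ Cohen reals has an inner model of $V=\mathrm{HOD}+\neg\mathrm{CH}$.

## 1. Introduction

Let $\mathbb C_\kappa$ be the completion of the free Boolean algebra on $\kappa$ generators. A Boolean algebra is *Cohen* if its completion is a product of at most countably many algebras $\mathbb C_\mu$, where each $\mu$ is infinite or $0$. A *complete subalgebra* is a subalgebra closed under all sums of the ambient complete algebra.

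The *density*, or $\pi$-weight, of $B$ is the least size of a dense subset. The algebra $B$ has *uniform density* $\kappa$ if $B{\restriction}b$ has density $\kappa$ for every $b\ne0$. It is *homogeneous* if $B{\restriction}b\cong B$ for every $b\neq0$, and *rigid* if its only automorphism is the identity.

### Previous results

Koppelberg [Ko] proved that every complete subalgebra of $\mathbb C_\kappa$ is Cohen when $\kappa\le\aleph_1$. Koppelberg and Shelah [KS] proved that for every $\kappa\ge\aleph_2$ there is a complete subalgebra of $\mathbb C_\kappa$ of density $\kappa$ that is not Cohen. Their example is weakly homogeneous. Further proofs were given by Zapletal [Z], by Balcar, Jech and Zapletal [BJZ, Theorem 5.1], and by Kamburelis [Ka].

These results give two isomorphism types of complete subalgebras of $\mathbb C_\kappa$ of uniform density $\kappa$. I know of no earlier result giving infinitely many such types, or an atomless rigid complete subalgebra of any Cohen algebra.

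There are related results for other classes of algebras. Some semi-Cohen algebras embed completely in no Cohen algebra [Z, BJZ]. Golshani [G] recently showed that forcing a generic triangle-free graph on $\aleph_2$ vertices is not Cohen. Geschke and Shelah [GS] constructed many openly generated and many tightly $\sigma$-filtered algebras. Rigid complete ccc algebras are also known [S]. These results do not address the number or the rigidity of complete subalgebras of $\mathbb C_\kappa$.

### New results

**Theorem A.** *Let $\kappa\ge\aleph_2$ be any cardinal. There are complete subalgebras $B_A$ of $\mathbb C_\kappa$, for $A\subseteq\kappa$, each of uniform density $\kappa$, with the following property. If $b\in B_A$ and $b'\in B_{A'}$ are nonzero and*
$$\varphi:B_A{\restriction}b\longrightarrow B_{A'}{\restriction}b'$$
*is an isomorphism, then $A=A'$, $b=b'$, and $\varphi$ is the identity.*

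*In particular, these $2^\kappa$ algebras are rigid and pairwise non-isomorphic, and no $B_A{\restriction}b$ with $b\ne0$ is Cohen.*

**Theorem B.** *For every $\kappa\ge\aleph_2$, the algebra $\mathbb C_\kappa$ has $2^\kappa$ pairwise non-isomorphic homogeneous complete subalgebras of density $\kappa$.*

All these algebras also contain $\mathbb C_\kappa$ as a complete subalgebra. Thus any two of them embed completely in each other.

**Corollary C.** *Let $\kappa\ge\aleph_2$ be a cardinal in $L$, and let $L[H]$ be the extension of $L$ by $\kappa$ Cohen reals. There is a model $W$ of ZFC with $L\subseteq W\subseteq L[H]$ that satisfies $V=\mathrm{HOD}$ and $2^{\aleph_0}\ge\kappa$.*

The theorems are sharp in both parameters. A complete subalgebra of $\mathbb C_\kappa$ has a dense subset of size at most $\kappa$, obtained by projecting a dense subset of $\mathbb C_\kappa$, and it is determined by that subset. So there are at most $(\kappa^{\aleph_0})^\kappa=2^\kappa$ complete subalgebras. For $\kappa\le\aleph_1$, Koppelberg's theorem leaves only countably many isomorphism types, none of them both atomless and rigid.

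### Method and credits

We generically embed a partial order with four levels into $(\mathcal P(\omega),\subseteq^*)$. The two lower levels are linked by ladder systems, and so are the two upper levels. Inserting extra points in the middle makes the forcing Cohen. Without those points, the generic *model* remembers, modulo a club, which lower ladders were used. We then let each bit of the generic object switch a stationary set of ladders on or off, so that the model remembers the generic filter itself.

The forcing is a variant of the usual finite-condition forcings for embedding partial orders into the reals; compare [Z, §1] and [F]. The idea of adjoining an auxiliary generic object to make a forcing Cohen comes from [KS]. Ladder systems on stationary sets are a standard tool of Shelah's non-structure theory; see [S, GS]. Obtaining rigidity from a generic that codes itself goes back to McAloon [M], and [JS] uses disjoint stationary sets for this purpose. The main new ingredient is Theorem 5.1, which provides an invariant that can be realized inside a Cohen algebra.

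Besides standard facts about forcing and stationary sets, we use two published results. The second is needed only for Theorem B.

**Fact 1** (Koppelberg [Ko]; stated in the introduction of [KS]). *Suppose a Boolean algebra is the union of a continuous increasing chain $(A_\xi)$ with the following properties: $A_0$ has countable density; $A_\xi$ is a regular subalgebra of $A_{\xi+1}$; and $A_\xi$ together with some countable set generates a dense subalgebra of $A_{\xi+1}$. Then the algebra is Cohen.*

**Fact 2** (Koppelberg, Solovay; see [ŠR]). *Let $B$ be complete. Suppose that for all nonzero $b,c$ there are nonzero $b'\le b$ and $c'\le c$ with $B{\restriction}b'\cong B{\restriction}c'$. Then $B$ is isomorphic to a power of a homogeneous complete Boolean algebra.*

We write $q\le p$ when $q$ is stronger than $p$. The Boolean completion of a forcing $P$ is $B(P)$, and $[p]$ is the image of $p$ in it. Statements about generic filters over $V$ are the usual shorthand for forcing statements. The relation $x\subseteq^*y$ means that $x\setminus y$ is finite.

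## 2. Forcing with switches

Let $(E,\prec)$ be a strict partial order. A function $u$ from a subset of $E$ to $2$ is *monotone* if $d\prec e$ implies $u(d)\le u(e)$. We use the following observation for several partial orders.

> **(M)** A monotone function $u$ on a subset extends to a monotone function on the whole order. Give $e$ the value $1$ exactly when $u(d)=1$ for some $d\preceq e$.

A *switching* of $E$ consists of:

* a partition of $E$ into *free*, *dead* and *controlled* points;
* for each controlled $e$, a point $\rho(e)\in E$ and a number $\nu(e)<\omega$.

We require that every sequence $e,\rho(e),\rho(\rho(e)),\dots$ reaches an uncontrolled point. A set $X\subseteq E$ is *$\rho$-closed* if $\rho(e)\in X$ for every controlled $e\in X$. Unions and intersections of $\rho$-closed sets are $\rho$-closed. All $\rho$-closed sets considered below belong to $V$.

A switching determines a forcing $P$. A condition is a triple $p=(F_p,h_p,f_p)$ such that:

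1. $F_p\subseteq E$ is finite, is $\rho$-closed, and contains no dead point;
2. $h_p<\omega$ (the *height*) and $f_p:F_p\times h_p\to2$;
3. for each controlled $e\in F_p$, we have $\nu(e)<h_p$ and $f_p(\rho(e),\nu(e))=1$.

Put $q\le p$ if $F_q\supseteq F_p$, $h_q\ge h_p$, $f_q\supseteq f_p$, and the *column* $f_q(\cdot,k)$ is monotone on $F_p$ whenever $h_p\le k<h_q$.

For $\rho$-closed $X$, let
$$P_X=\{p\in P:F_p\subseteq X\},\qquad p|X=\bigl(F_p\cap X,\ h_p,\ f_p{\restriction}((F_p\cap X)\times h_p)\bigr).$$

**Lemma 2.1.** *Let $X$ be $\rho$-closed.*

(a) *We have $p\le p|X\in P_X$, and $q\le p$ implies $q|X\le p|X$.*

(b) *If $r\in P_X$ and $r\le p|X$, there is $q\le p$ with $q|X=r$ and $F_q=F_p\cup F_r$.*

(c) *If $p,q$ have the same height $h$ and $f_p,f_q$ agree on their common domain, then $p\cup q:=(F_p\cup F_q,h,f_p\cup f_q)$ extends both. Consequently $P$ is ccc.*

*Proof.* Part (a) and the first assertion of (c) follow from the definitions. The ccc then follows from the $\Delta$-system lemma.

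For (b), put $h_q=h_r$ and let $f_q$ extend $f_p\cup f_r$. For $h_p\le k<h_r$, the column $f_r(\cdot,k)$ is monotone on $F_p\cap X$. Extend its restriction to that set monotonically to $F_p$ by (M). This supplies the missing values of $f_q$. ∎

Thus $P_X$ is a complete suborder of $P$. If $G$ is $P$-generic, then $G_X=G\cap P_X$ is $P_X$-generic. We also get the following.

> **(R)** Let $\dot x,\dot y$ be $P_X$-names for subsets of $\omega$. If $p$ forces $k\in\dot x$, or $k\notin\dot x$, or $\dot x\subseteq\dot y$, then $p|X$ forces the same statement.

Indeed, otherwise some $r\le p|X$ in $P_X$ forces the negation, and $r$ is compatible with $p$ by (b).

Given a generic $G$, call $e$ *active* if $e\in F_p$ for some $p\in G$. Put
$$a_e=\{k:\exists p\in G\ \ f_p(e,k)=1\}.$$
So $a_e=\emptyset$ when $e$ is not active.

**Lemma 2.2.**

(a) *Free points are active and dead points are not. A controlled point $e$ is active if and only if $\nu(e)\in a_{\rho(e)}$.*

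(b) *If $d\prec e$ are active, then $a_d\subseteq^*a_e$.*

(c) *A condition $p$ belongs to $G$ if and only if $f_p(e,\cdot)$ is the characteristic function of $a_e\cap h_p$ for all $e\in F_p$, and $a_d\setminus h_p\subseteq a_e$ for all $d\prec e$ in $F_p$. Hence $V[G_X]=V[\langle a_e:e\in X\rangle]$ for $\rho$-closed $X$.*

*Proof.* The height of a condition can be increased by adding zero columns. A free point can be added to any condition. A controlled point $e$ can be added to any $p$ with $f_p(\rho(e),\nu(e))=1$. Genericity and clauses 1 and 3 now give (a).

The forward implication in (c) follows from the definition of the order, and it gives (b). Conversely, suppose $p$ satisfies the requirements in (c). By (a), every point of $F_p$ is active. Choose $q\in G$ with $F_q\supseteq F_p$ and $h_q\ge h_p$. The requirements imply $q\le p$, so $p\in G$. ∎

## 3. Interpolation

Fix a switching, its forcing $P$, and a generic $G$. The letters $x,y,z,w$ denote subsets of $\omega$.

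**Lemma 3.1.** *Let $X,Y$ be $\rho$-closed and let $R=X\cap Y$. Let $\dot x$ be a $P_X$-name and $\dot y$ a $P_Y$-name, with values $x,y$. Suppose $p\in G$ has the following property.*

$(*)$ *Whenever $r\in P_X$ and $s\in P_Y$ satisfy $r\le p|X$, $s\le p|Y$ and $r|R=s|R$, some common extension of $r$ and $s$ forces $\dot x\subseteq\dot y$.*

*Then $x\subseteq w\subseteq y$ for some $w\in V[G_R]$.*

*Proof.* In $V[G_R]$ define
$$w=\{k:\exists r\in P_X\ (r\le p|X,\ \ r|R\in G_R,\ \ r\Vdash k\in\dot x)\}.$$
Conditions in $G_X$ witness that $x\subseteq w$.

Suppose $k\in w\setminus y$, and let $r$ witness $k\in w$. Choose $s\in G_Y$ extending $p|Y$ and $r|R$ and forcing $k\notin\dot y$. By Lemma 2.1(b), we can extend $r$ within $P_X$ so that $r|R=s|R$. This contradicts $(*)$. ∎

**Lemma 3.2.** *Let $X,Y$ be $\rho$-closed. Suppose $x\in V[G_X]$, $y\in V[G_Y]$ and $x\subseteq^*y$. There are a finite $\rho$-closed set $F\subseteq X$ of active points and $z\in V[G_{(X\cap Y)\cup F}]$ with $x\subseteq^*z\subseteq^*y$. The same holds with $F\subseteq Y$ in place of $F\subseteq X$.*

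*Proof.* After a finite change, $x\subseteq y$. Choose a $P_X$-name $\dot x$ and a $P_Y$-name $\dot y$ for these sets, and $p\in G_{X\cup Y}$ forcing $\dot x\subseteq\dot y$.

Put $F=F_p\cap X$ and $Y'=Y\cup F$. Then $p\in P_{Y'}$ and $X\cap Y'=(X\cap Y)\cup F$. Property $(*)$ holds for $X,Y'$, because $r\cup s\le s\le p|Y'=p$. Apply Lemma 3.1.

For the last assertion, apply the first to $\omega\setminus y\subseteq^*\omega\setminus x$. ∎

The next lemma says that a chain of reals from four separate submodels can be interpolated in their common part, unless $E$ contains a corresponding chain.

**Lemma 3.3.** *Let $Y_0,Y_1,Y_2,Y_3$ be $\rho$-closed sets, any two of which have intersection $R$. Let $x_j\in V[G_{Y_j}]$ satisfy*
$$x_0\subseteq^*x_1\subseteq^*x_2\subseteq^*x_3.$$
*Then at least one of the following holds.*

(i) *There is $w\in V[G_R]$ with $x_0\subseteq^*w\subseteq^*x_3$.*

(ii) *There are active points $d_j\in Y_j\setminus R$ with $d_0\prec d_1\prec d_2\prec d_3$ or $d_3\prec d_2\prec d_1\prec d_0$.*

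*Proof.* Assume (ii) fails. By successively adding finite sets, arrange that $x_0\subseteq x_1\subseteq x_2\subseteq x_3$. Choose $P_{Y_j}$-names $\dot x_j$, and $p\in G$ forcing these inclusions. By (R), we may assume $F:=F_p\subseteq\bigcup_jY_j$. Again by (R),
$$p_j:=p|(Y_j\cup Y_{j+1})\Vdash\dot x_j\subseteq\dot x_{j+1}\qquad(j<3).$$

Let $\lhd$ be the transitive closure of the following relation on $F$: $d\prec e$, and $d,e\in Y_j\cup Y_{j+1}$ for some $j<3$. It is a strict partial order contained in $\prec$.

*Claim.* If $d\lhd e$, with one of these points in $Y_0\setminus R$ and the other in $Y_3\setminus R$, then $d\prec t\prec e$ for some $t\in F\cap R$.

To see this, take a path witnessing $d\lhd e$, and suppose it avoids $R$. Each term lies in exactly one set $Y_j\setminus R$. The index $j$ changes by at most one at each step, and it runs from $0$ to $3$ or from $3$ to $0$. Taking the first term with each index gives a chain as in (ii), since all points of $F$ are active. This contradiction proves the claim.

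We verify $(*)$ for $Y_0,Y_3,\dot x_0,\dot x_3$ and $p$. Let $r,s$ be as in $(*)$. They have the same height $h$. Put $u=r\cup s$.

For $h_p\le k<h$, the column $f_u(\cdot,k)$ is $\prec$-monotone on $F\cap Y_0$ and on $F\cap Y_3$. By the claim, it is $\lhd$-monotone on $F\cap(Y_0\cup Y_3)$. By (M), its restriction to that set extends to a $\lhd$-monotone function on $F$.

These functions, together with $f_p$ and $f_u$, define a condition $q$ of height $h$ with $F_q=F\cup F_u$. Clearly $q\le r,s$. Also $q\le p_j$ for each $j<3$, because $\lhd$ and $\prec$ agree on $F\cap(Y_j\cup Y_{j+1})$. Hence $q\Vdash\dot x_0\subseteq\dot x_3$. Lemma 3.1 gives (i). ∎

**Lemma 3.4.** *Let $R$ be $\rho$-closed, and let $d\prec e$ be free points outside $R$. Suppose no $t\in R$ satisfies $d\prec t\prec e$. Then no $w\in V[G_R]$ satisfies $a_d\subseteq^*w\subseteq^*a_e$.*

*Proof.* Otherwise there are a $P_R$-name $\dot w$ and a condition $p$ with $d,e\in F_p$ such that, for $k=h_p$,
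$$p\Vdash (k\in\dot a_d\to k\in\dot w)\ \wedge\ (k\in\dot w\to k\in\dot a_e).$$
Define monotone functions $u,v:F_p\to2$ by
$$u(t)=1\iff d\preceq t,\qquad v(t)=1\iff\exists t'\in F_p\cap R\ \ (d\prec t'\preceq t).$$
They agree on $F_p\cap R$, while $u(d)=1$ and $v(e)=0$.

Let $p_u,p_v$ extend $p$ by the single column $u$ or $v$, respectively. Then $p_u\Vdash k\in\dot w$ and $p_v\Vdash k\notin\dot w$. But $p_u|R=p_v|R$, contradicting (R). ∎

## 4. The partial order and the Cohen embedding

Fix $\kappa\ge\aleph_2$ and choose parameters as follows.

* If $\kappa$ is regular, let $I=\{0\}$, $\theta=\aleph_1$ and $\lambda_0=\kappa$.
* If $\kappa$ is singular, let $I=\operatorname{cf}\kappa$ and $\theta=(\operatorname{cf}\kappa)^+$. Choose regular cardinals $\lambda_i>\theta$, for $i\in I$, with supremum $\kappa$.

In both cases $\theta$ and the $\lambda_i$ are regular and uncountable, and
$$|I|<\theta<\lambda_i,\qquad \sum_{i\in I}\lambda_i=\kappa.$$

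Choose pairwise disjoint stationary sets $T_i\subseteq\{\sigma<\theta:\operatorname{cf}\sigma=\omega\}$, for $i\in I$. For each $\gamma<\kappa$ of cofinality $\omega$, fix a *ladder* $L_\gamma$, that is, a cofinal subset of $\gamma$ of order type $\omega$.

The points of $E$ are the following triples, for $i\in I$. The first coordinate is the *level* and the second is the *block*.

| Point | Range of the third coordinate |
|---|---|
| $(0,i,\eta)$ | $\eta<\lambda_i$ |
| $(1,i,\gamma)$ | $\gamma<\lambda_i$ and $\operatorname{cf}\gamma=\omega$ |
| $(2,i,\sigma)$ | $\sigma\in T_i$ |
| $(3,i,\tau)$ | $\tau<\theta$ |

Points in different blocks are incomparable. Within block $i$, the relations are exactly these:

* $(0,i,\eta)\prec(1,i,\gamma)$ when $\eta\in L_\gamma$;
* $(2,i,\sigma)\prec(3,i,\tau)$ when $\tau\in L_\sigma$;
* every point of level $0$ or $1$ is below every point of level $2$ or $3$.

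This is a strict partial order of size $\kappa$. The *ladder points* of a level-$1$ point are the level-$0$ points below it. The ladder points of a level-$2$ point are the level-$3$ points above it. Other points have no ladder points.

Call a switching of $E$ *admissible* if every point not on level $1$ is free.

**Proposition 4.1.** *Let $P$ be the forcing of an admissible switching. Then $B(P)$ has uniform density $\kappa$, contains $\mathbb C_\kappa$ as a complete subalgebra, and embeds completely in $\mathbb C_\kappa$.*

*Proof.* The set $N$ of level-$0$ points consists of $\kappa$ pairwise incomparable free points. Thus $P_N$ is equivalent to the forcing with finite partial functions from $N\times\omega$ to $2$. So the complete subalgebra $B(P_N)$ is isomorphic to $\mathbb C_\kappa$.

Let $\operatorname{pr}(b)$ be the least element of $B(P_N)$ above $b$. If $b\ne0$, then $\operatorname{pr}$ maps any dense subset of $B(P){\restriction}b$ to a dense subset of $B(P_N){\restriction}\operatorname{pr}(b)$. Hence $B(P){\restriction}b$ has density at least $\kappa$. Since $|P|=\kappa$, the uniform density is $\kappa$.

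Form $\widehat E$ by adding to each block $i$ a free point $c_i$, above its levels $0,1$ and below its levels $2,3$. This does not change the order on $E$. Let $\widehat P$ be the resulting forcing. Then $P=\widehat P_E$ is a complete suborder of $\widehat P$. By the argument above, $B(\widehat P)$ has uniform density $\kappa$. It remains to show that $B(\widehat P)\cong\mathbb C_\kappa$.

Call $X\subseteq\widehat E$ *saturated* if it is $\rho$-closed, contains the ladder points of its members, and contains $c_i$ whenever it meets block $i$. Unions of saturated sets are saturated, and every point lies in a countable saturated set.

For saturated $X$, let $A_X$ be the subalgebra of $B(\widehat P)$ generated by $\{[p]:p\in\widehat P_X\}$. It is a dense subalgebra of the complete subalgebra $B(\widehat P_X)$. So it is regular in $B(\widehat P)$, and hence in every intermediate subalgebra.

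*Claim.* If $X,Y$ are saturated, then $A_X\cup A_Y$ generates a dense subalgebra of $A_{X\cup Y}$.

Consider $p\in\widehat P_{X\cup Y}$ such that $c_i\in F_p$ whenever $F_p$ meets block $i$. Such conditions are dense in $\widehat P_{X\cup Y}$.

Suppose $d\prec e$ belong to $F_p$, with one in $X\setminus Y$ and the other in $Y\setminus X$. They lie in one block $i$, and $c_i\in F_p\cap X\cap Y$. So neither of them is $c_i$. By saturation, neither is a ladder point of the other. Therefore $d\prec c_i\prec e$.

It follows that a column monotone on both $F_p\cap X$ and $F_p\cap Y$ is monotone on $F_p$. So every common extension of $p|X$ and $p|Y$ extends $p$, and
$$[p]=[p|X]\cdot[p|Y].$$
This proves the claim.

Cover $\widehat E$ by countable saturated sets $Y_\xi$, for $\xi<\kappa$, and put $X_\xi=\bigcup_{\zeta<\xi}Y_\zeta$. The chain $(A_{X_\xi})_{\xi<\kappa}$ starts with the two-element algebra. Since conditions are finite, it is continuous and its union is dense in $B(\widehat P)$. Each $A_{Y_\xi}$ is countable, so the claim and Fact 1 show that $B(\widehat P)$ is Cohen.

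By uniform density, $B(\widehat P)$ is a product of at most countably many copies of $\mathbb C_\kappa$. Such a product is isomorphic to $\mathbb C_\kappa$. ∎

## 5. The model remembers the active ladders

**Theorem 5.1.** *Let $P,P'$ be the forcings of two admissible switchings of $E$. Let $G\subseteq P$ and $G'\subseteq P'$ be generic over $V$, with $V[G]=V[G']$. For every $i\in I$ there is a club $C_i\subseteq\lambda_i$ in $V$ such that, for all $\gamma\in C_i$ of cofinality $\omega$,*
$$(1,i,\gamma)\text{ is active for }G\iff(1,i,\gamma)\text{ is active for }G'.$$

*Proof.* Objects associated with $P'$ and $G'$ carry a prime.

**Step 1: Common submodels.** The sequence $\langle a'_e:e\in E\rangle$ belongs to $V[G]$. So there is a sequence in $V$ of nice $P$-names whose values are the sets $a'_e$. Likewise, there is a sequence in $V$ of nice $P'$-names for the sets $a_e$. By the ccc, each of these names involves only countably many conditions.

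Hence there is a function $s\in V$ assigning to each $e\in E$ a countable set $s(e)\subseteq E$ that contains:

* all points of the conditions occurring in the chosen names for $a_e$ and $a'_e$;
* the points $\rho(e)$ and $\rho'(e)$, when defined;
* the ladder points of $e$.

Call $X\subseteq E$ *good* if $X\in V$ and $s(e)\subseteq X$ for all $e\in X$. Good sets are $\rho$-closed and $\rho'$-closed. Unions and intersections of good sets, formed in $V$, are good. Lemma 2.2(c) gives
$$V[G_X]=V[G'_X]\qquad\text{for every good }X.\tag{1}$$

For $X\in V$, let $\operatorname{cl}(X)$ be the least good superset of $X$. It is the union of the countable sets $\operatorname{cl}(\{e\})$, for $e\in X$.

**Step 2: Two clubs.** This step takes place in $V$. Let $U$ be the set of points of levels $2$ and $3$ in *all* blocks. For $\sigma<\theta$, let $U_\sigma$ consist of the points of $U$ with third coordinate below $\sigma$. Put
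$$D_\sigma=\operatorname{cl}(U_\sigma),\qquad D=\operatorname{cl}(U)=\bigcup_{\sigma<\theta}D_\sigma.$$
The chain $(D_\sigma)$ is continuous. Since $|I|<\theta$, each $D_\sigma$ has size less than $\theta$. Thus $|D|=\theta$, and
$$K=\{\sigma<\theta:D_\sigma\cap U=U_\sigma\}$$
is club in $\theta$.

Fix $i\in I$. Let $H$ be the set of points of levels $0$ and $1$ in block $i$. For $\gamma<\lambda_i$, let $H_\gamma$ consist of the points of $H$ with third coordinate below $\gamma$. Put
$$X_\gamma=D\cup\operatorname{cl}(H_\gamma).$$
Since $\theta<\lambda_i$, this is a continuous chain of good sets of size less than $\lambda_i$. Thus
$$C=\{\gamma<\lambda_i:X_\gamma\cap H=H_\gamma\}$$
is club in $\lambda_i$. Let $C_i$ be the set of limit points of $C$ below $\lambda_i$.

Fix $\gamma\in C_i$ of cofinality $\omega$, and assume that $e_1=(1,i,\gamma)$ is active for $G$. We show that it is active for $G'$. The converse is symmetric.

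**Step 3: Finite interpolation in the middle.** Let $Z=\operatorname{cl}(\{e_1\})$. This set is countable, so $Z\cap D\subseteq D_{\sigma_0}$ for some $\sigma_0<\theta$. Choose a limit point $\sigma$ of $K$ with $\sigma\in T_i$ and $\sigma>\sigma_0$. Put $e_2=(2,i,\sigma)$.

By Lemma 2.2(b), $a_{e_1}\subseteq^*a_{e_2}$. By (1), $a_{e_1}\in V[G'_Z]$ and $a_{e_2}\in V[G'_D]$.

Apply Lemma 3.2 for $P'$ to the sets $Z$ and $D$, obtaining $F_1\subseteq Z$ and an interpolant $z_1$. Then apply its last assertion to $z_1\subseteq^*a_{e_2}$, with the sets $(Z\cap D)\cup F_1$ and $D$, whose intersection is $Z\cap D$. We obtain finite $\rho'$-closed sets $F_1\subseteq Z$ and $F_2\subseteq D$, and reals
$$z_j\in V[G'_{(Z\cap D)\cup F_j}]\qquad(j=1,2),$$
such that
$$a_{e_1}\subseteq^*z_1\subseteq^*z_2\subseteq^*a_{e_2}.\tag{2}$$

**Step 4: Choosing the ends of the chain.** A ladder $L_\delta$ has finite intersection with every ordinal below $\delta$. The sets $F_1,F_2$ are finite, and the two chains of Step 2 are continuous. So we can choose $\gamma_1\in C\cap\gamma$ and $\sigma_1\in K\cap[\sigma_0,\sigma)$ such that
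$$F_1\cap X_\gamma\subseteq X_{\gamma_1},\qquad F_2\cap D_\sigma\subseteq D_{\sigma_1},\tag{3}$$
$$(1,i,\delta)\in F_1\text{ and }\delta>\gamma\ \Longrightarrow\ L_\delta\cap\gamma\subseteq\gamma_1,\tag{4}$$
$$(2,j,\delta)\in F_2\text{ and }\delta>\sigma\ \Longrightarrow\ L_\delta\cap\sigma\subseteq\sigma_1\qquad(j\in I).\tag{5}$$

Let
$$R=(Z\cap X_{\gamma_1})\cup D_{\sigma_1}.$$
This set is good. It satisfies $Z\cap D\subseteq R\subseteq X_{\gamma_1}$ and $R\cap D=D_{\sigma_1}$.

Choose $\eta\in L_\gamma\setminus\gamma_1$ and $\tau\in L_\sigma\setminus\sigma_1$. Put $e_0=(0,i,\eta)$ and $e_3=(3,i,\tau)$. These points are free, and $e_0\prec e_1\prec e_2\prec e_3$. So (2) gives
$$a_{e_0}\subseteq^*z_1\subseteq^*z_2\subseteq^*a_{e_3}.\tag{6}$$

Since $\gamma_1\in C$ and $\sigma_1\in K$, neither $e_0$ nor $e_3$ belongs to $R$. Every point strictly between them has one of them as a ladder point. As $R$ is good, no such point belongs to $R$. Lemma 3.4 for $P$, together with (1), now shows that
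$$\text{no }w\in V[G'_R]\text{ satisfies }a_{e_0}\subseteq^*w\subseteq^*a_{e_3}.\tag{7}$$

**Step 5: Finding a chain for $G'$.** Consider the $\rho'$-closed sets
$$Y_0=R\cup(Z\cap X_\gamma),\quad Y_1=R\cup F_1,\quad Y_2=R\cup F_2,\quad Y_3=R\cup D_\sigma.$$
By (3) and the definition of $R$,
$$\begin{aligned}
Y_0\setminus R&\subseteq X_\gamma\setminus X_{\gamma_1}, &\qquad Y_1\setminus R&\subseteq F_1\setminus X_\gamma,\\
Y_2\setminus R&\subseteq F_2\setminus D_\sigma, & Y_3\setminus R&\subseteq D_\sigma\setminus D_{\sigma_1}.
\end{aligned}\tag{8}$$
Since $F_2\cup D_\sigma\subseteq D\subseteq X_{\gamma_1}$, these four sets are pairwise disjoint. So any two of the $Y_j$ have intersection $R$.

The four reals in (6) belong, in order, to $V[G'_{Y_0}],\dots,V[G'_{Y_3}]$. For the middle two, use $Z\cap D\subseteq R$. For the outer two, use (1): the sets $Y_0,Y_3$ are good and contain $e_0,e_3$, respectively.

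By (7) and Lemma 3.3 for $P'$, there are points $d_j\in Y_j\setminus R$, active for $G'$, that form an increasing or decreasing chain.

**Step 6: Identifying the chain.** A four-element chain in $E$ lies in one block, say $i'$, and has one point on each level. By (8), $d_0\notin D$. Since $U\subseteq D$, the point $d_0$ is not on level $3$. The chain is therefore increasing, and we can write
$$d_0=(0,i',\eta'),\quad d_1=(1,i',\gamma'),\quad d_2=(2,i',\sigma'),\quad d_3=(3,i',\tau'),$$
with $\eta'\in L_{\gamma'}$ and $\tau'\in L_{\sigma'}$.

Since $\sigma,\sigma_1\in K$, (8) gives $\sigma'\ge\sigma$ and $\sigma_1\le\tau'<\sigma$. As $d_2\in F_2$, (5) forces $\sigma'=\sigma$. Thus $\sigma\in T_i\cap T_{i'}$, and so $i'=i$.

Now $d_0,d_1\in H$. Since $\gamma,\gamma_1\in C$, (8) gives $\gamma'\ge\gamma$ and $\gamma_1\le\eta'<\gamma$. As $d_1\in F_1$, (4) forces $\gamma'=\gamma$. Hence $e_1=d_1$ is active for $G'$. ∎

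## 6. Proofs of the main results

For each $i\in I$, use Solovay's splitting theorem to partition $\{\gamma<\lambda_i:\operatorname{cf}\gamma=\omega\}$ into $\lambda_i$ stationary sets. A *slot* is a set $\{1\}\times\{i\}\times S$, where $S$ is a piece of the $i$-th partition. There are $\kappa$ slots, and they partition level $1$ of $E$.

In all the switchings below, the points of any one slot are treated identically. So by Lemma 2.2(a) they are either all active or all inactive. Since a stationary set meets every club, Theorem 5.1 yields:

> **(S)** If $G,G'$ are generic for two such switchings and $V[G]=V[G']$, then the same slots are active for $G$ and for $G'$.

Partition the set of slots into families $\mathcal S_m$, for $m<\omega$, each of size $\kappa$. Enumerate $\mathcal S_0=\{S_\xi:\xi<\kappa\}$ without repetitions.

### Proof of Theorem A

Let $E^0$ consist of $\bigcup\mathcal S_0$ and all points not on level $1$. For $m\ge1$, let $E^m=\bigcup\mathcal S_m$. The sets $E^m$ partition $E$, and each has size $\kappa$. For each $m$, fix a bijection
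$$E^m\times\omega\longrightarrow\mathcal S_{m+1},\qquad(e,n)\longmapsto S(e,n).$$

For $A\subseteq\kappa$, define a switching as follows.

* All points not on level $1$ are free.
* The points of $S_\xi$ are free if $\xi\in A$, and dead otherwise.
* Each $d\in S(e,n)$ is controlled, with $\rho(d)=e$ and $\nu(d)=n$.

Since $\rho$ maps $E^{m+1}$ into $E^m$, this is an admissible switching. Let $P^A$ be its forcing, and put $B_A=B(P^A)$. By Proposition 4.1, $B_A$ has uniform density $\kappa$ and can be identified with a complete subalgebra of $\mathbb C_\kappa$.

For every $P^A$-generic filter, Lemma 2.2(a) gives
$$\xi\in A\iff S_\xi\text{ is active},\qquad n\in a_e\iff S(e,n)\text{ is active}.$$
So the active slots determine $A$ and the whole sequence $\langle a_e:e\in E\rangle$. By Lemma 2.2(c), they determine the generic filter. With (S), this proves:

> **(U)** If $G\subseteq P^A$ and $G'\subseteq P^{A'}$ are generic over $V$ and $V[G]=V[G']$, then $A=A'$ and $G=G'$.

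Now let $\varphi:B_A{\restriction}b\to B_{A'}{\restriction}b'$ be an isomorphism, with $b\ne0$. Let $\mathcal G$ be any generic ultrafilter on $B_A$ containing $b$. The set $\{\varphi(d):d\in\mathcal G,\ d\le b\}$ generates a generic ultrafilter $\mathcal G'$ on $B_{A'}$. Since $\varphi\in V$, we have $V[\mathcal G]=V[\mathcal G']$. By (U), $A=A'$ and $\mathcal G=\mathcal G'$.

Thus, for each $d\le b$, every generic ultrafilter containing $d$ also contains $\varphi(d)$. This means that $d\le\varphi(d)$. The same argument for $\varphi^{-1}$ gives $\varphi(d)\le d$. So $\varphi$ is the identity and $b=b'$.

In particular, each $B_A{\restriction}b$ with $b\ne0$ is rigid and atomless. It is not Cohen, since every atomless complete Cohen algebra has a nontrivial automorphism. ∎

### Proof of Theorem B

For $A\subseteq\kappa$, declare the points of $S_\xi$ dead when $\xi\notin A$, and declare all other points free. Let $Q^A$ be the resulting forcing. By Proposition 4.1, $B(Q^A)$ has uniform density $\kappa$ and embeds completely in $\mathbb C_\kappa$.

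An isomorphism $B(Q^A)\cong B(Q^{A'})$ yields generic filters for the two forcings with the same extension. By (S), it follows that $A=A'$.

It remains to prove homogeneity. Any two conditions of $Q^A$ have extensions $p,q$ with $F_p=F_q=F$ and $h_p=h_q=h$. There are no controlled points. So replacing $f_p$ by $f_q$ on $F\times h$ is an order isomorphism from the conditions below $p$ onto the conditions below $q$.

By Fact 2, $B(Q^A)\cong M^J$ for some homogeneous complete algebra $M$. The ccc makes $J$ countable, and atomlessness makes $M$ infinite. Partitioning the unit of $M$ into $|J|$ nonzero pieces shows that $M\cong M^J$. Hence $B(Q^A)$ is homogeneous. ∎

### Proof of Corollary C

Construct $P^\emptyset$ and a complete embedding $B_\emptyset\to\mathbb C_\kappa$ in $L$. The Cohen generic $H$ induces a $P^\emptyset$-generic filter $G$ over $L$. Put $W=L[G]$. This is a ccc extension of $L$, and by Proposition 4.1 it satisfies $2^{\aleph_0}\ge\kappa$.

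By (U), the following holds in $W$: the filter $G$ is the unique $L$-generic filter $G'\subseteq P^\emptyset$ for which the universe equals $L[G']$. The parameter $P^\emptyset$ is constructible, and hence ordinal definable. So $G$ is ordinal definable in $W$. Every element of $L[G]$ is definable there from $G$ and ordinals. Therefore $W\models V=\mathrm{HOD}$. ∎
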